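\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rrule}{Reduction Rule}[section]

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\val}{val}
\newcommand{\PHC}{\textnormal{coNP $\subseteq$ NP/poly}}
\newcommand{\probMax}{\textnormal{\textsc{Max $\alpha$-FCGP}}}
\newcommand{\probMin}{\textnormal{\textsc{Min $\alpha$-FCGP}}}
\newcommand{\probDeg}{\textnormal{\textsc{Degrading $\alpha$-FCGP}}}
\newcommand{\problemdef}[3]{%
  \begin{quote}\textsc{#1}\\[2pt]
  \textbf{Input:} #2\\
  \textbf{Question:} #3\end{quote}}

\title{A Short Proof of the Kernel Bounds for Covering\\
Many (or Few) Edges with $k$ Vertices}
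\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of choosing $k$ vertices of a graph so as to maximize or
minimize a value to which each edge leaving the chosen set contributes $\alpha$
and each edge inside it contributes $1-\alpha$. The \emph{degrading} cases are
maximization with $\alpha>1/3$ and minimization with $\alpha<1/3$; they include
\textsc{Partial Vertex Cover} and \textsc{Max $(k,n-k)$-Cut}. Koana,
Komusiewicz, Nichterlein, and Sommer proved that these cases have kernels of size
$k^{\Oh(c)}$ on $c$-closed graphs and $k^{\Oh(d)}$ on $d$-degenerate graphs, and
they gave matching lower bounds.

We give a short proof of these results that treats both graph classes and both
directions of optimization at once. The kernels need two reduction rules: one
deletes a vertex and one truncates vertex weights. They use no Ramsey bound, no
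sunflower, and no partial solution. The lower bounds come from a single
composition. The proof also reduces the kernel size on $K_{a,b}$-free graphs from
$b^{\Oh(a)}k^{\Oh(a^2)}$ to $\Oh(b^4k^{4a})$.
\end{abstract}

\section{Introduction}

Many graph problems ask for a best set $S$ of exactly $k$ vertices, where the
quality of $S$ depends on the number $m(S)$ of edges inside $S$ and the number
$m(S,V(G)\setminus S)$ of edges leaving it. Bonnet et al.~\cite{BEPT15}
introduced a common generalization of such problems. We use the formulation of
Koana, Komusiewicz, Nichterlein, and Sommer~\cite{KKNS22}, in which
$\alpha\in[0,1]$ is a constant.

\problemdef{Max $\alpha$-Fixed Cardinality Graph Partitioning (Max $\alpha$-FCGP)}
{A graph $G$, $k\in\mathbb N$, and $t\in\mathbb Q$.}
{Does some set $S$ of exactly $k$ vertices satisfy
\[\val(S):=(1-\alpha)\,m(S)+\alpha\,m(S,V(G)\setminus S)\ge t\,?\]}

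In \probMin{} the condition is $\val(S)\le t$. Maximization gives
\textsc{Partial Vertex Cover} for $\alpha=1/2$ and \textsc{Max $(k,n-k)$-Cut} for
$\alpha=1$. Minimization gives \textsc{Sparsest $k$-Subgraph} for $\alpha=0$. We
write \probDeg{} for \probMax{} with $\alpha\in(1/3,1]$ and \probMin{} with
$\alpha\in[0,1/3)$. All three examples are degrading.

\paragraph{Known results.}
On general graphs the three examples are W[1]-hard for the parameter
$k$~\cite{Cai08,GNW07}. Adding the maximum degree to the parameter gives
fixed-parameter tractability for every $\alpha$~\cite{BEPT15,SZ17}. Amini et
al.~\cite{AFS11} showed that \textsc{Partial Vertex Cover} is fixed-parameter
tractable on graphs of bounded degeneracy and asked for a polynomial kernel on
planar graphs.

Koana et al.~\cite{KKNS22} answered this question in a much more general form.
Their central results, Theorems~5.1 and~6.2 of the full version, give kernels of
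size $k^{\Oh(c)}$ and $k^{\Oh(d)}$ for \probDeg{}, where $c$ is the closure and
$d$ is the degeneracy of $G$. Unless \PHC{}, the first exponent is asymptotically
optimal whenever $\alpha>0$, and the second is asymptotically optimal for
maximization. Their kernels first bound the maximum degree, with a separate Ramsey
argument for each graph class. Further rules then bound the number of vertices and
the counters that record deleted neighbors, while maintaining a partial solution.
Their lower bounds use three compositions.

Independently, Panolan and Yaghoubizade~\cite{PY22} compressed \textsc{Partial
Vertex Cover} on $d$-degenerate graphs into a weighted problem of size
$(dk)^{\Oh(d)}$. They find a sunflower among the neighborhoods of an independent
set of low-degree vertices, and they bound the weights by means of an
FPT algorithm.

\paragraph{Our results.}
We reprove both theorems of Koana et al., including the lower bounds
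(Theorem~\ref{thm:main}). The only external results we use are the standard
composition lemma, the NP-hardness of \textsc{Independent Set}, and the effect of
subdividing an edge on the independence number. We do not treat the non-degrading
cases.

The proof views the problem as maximizing $w(S)-\lambda m(S)$, where the vertex
weights $w$ are the degrees up to sign and $\lambda>0$. Three points make it short.
\begin{enumerate}
\item When a vertex $v$ of a solution is exchanged for a vertex $u$, only the
  edges from $u$ to \emph{non-neighbors} of $v$ can do harm. Hence the lightest
  vertex $v$ of a large set $U$ can be deleted unless some non-neighbor of $v$ is
  adjacent to a large part of $U$. In the latter case we pass to that part and try
  again. The set $U$ need not be independent, so we can start with $U=V(G)$ and
  bound the number of vertices directly.
\item All weights can be truncated, in one step, to an interval of length $\Oh(k)$
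  around the $k$th largest weight.
\item One gadget turns weights back into degrees. It serves the kernels and the
  lower bounds alike, so the composition can be analyzed with just two weights.
\end{enumerate}

Several ingredients come from earlier work. Exchange arguments, vertex weights,
and the descent through common neighborhoods occur in both~\cite{KKNS22}
and~\cite{PY22}, where the descent takes place inside an independent set. Common
neighborhoods were used before in kernels for \textsc{Dominating
Set}~\cite{PRS12}. The pairs of vertices produced by our descent form a
semi-ladder in the sense of Fabia\'nski et al.~\cite{FPST19}; see
Guillemot~\cite{Gui23} for a related kernel for \textsc{Set Cover}. Exchanges
along the degree order are used by Fomin et al.~\cite{FGIK23}, and the exchange
behind our truncation is the one applied to the $h$-index
in~\cite[Section~7]{KKNS22}. Padding with leaves or cliques and the layout of our
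composition are also from~\cite{KKNS22}. Our contribution is the organization
described in the three points above, which makes the remaining machinery
unnecessary.

\section{Preliminaries}

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed
neighborhood of $v$. A \emph{$k$-set} is a set of exactly $k$ vertices. For
background on kernelization see~\cite{CFK+15}.

The constant $\alpha$ is rational; this is implicit in~\cite{KKNS22}, where $t$ is
shifted by multiples of $\alpha$. The $\Oh$-notation may hide factors that depend
on $\alpha$, but no exponent depends on $\alpha$. Instances with $k\le1$, with
$k>|V(G)|$, or without edges can be solved directly, so we assume that the input
is none of these. Every value $\val(S)$ lies between $0$ and $|E(G)|$ and has the
same denominator as $\alpha$. After rounding, $t$ therefore takes
$\Oh(\log|V(G)|)$ bits, and it suffices to bound the size of the graph in a kernel.

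\paragraph{Graph parameter definitions.}
A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has
at most $d$ later neighbors. It is \emph{$c$-closed} if any two distinct
non-adjacent vertices have fewer than $c$ common neighbors~\cite{FRSWW20}. The
smallest such $d$ and $c$ are the \emph{degeneracy} and the \emph{closure}; both
can be computed in polynomial time. A graph is \emph{$K_{a,b}$-free} if it has no
subgraph $K_{a,b}$, induced or not. All three properties are preserved by vertex
deletion, and $d$-degenerate graphs are $K_{d+1,d+1}$-free.

\paragraph{Weak compositions.}
Let $q\ge1$ be an integer. A \emph{weak $q$-composition} from a problem $P$ to a
parameterized problem $Q$ is a polynomial-time algorithm that receives $T$
instances of $P$, each of size at most $n$, and returns one instance of $Q$ with
parameter $k\le T^{1/q}n^{\Oh(1)}$. The output must be a yes-instance if and only
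if at least one input is.

\begin{lemma}[{\cite{DvM14,DM12,HW12}; see \cite[Chapter~15]{CFK+15}}]
\label{lem:composition}
Suppose that an NP-hard problem has a weak $q$-composition to $Q$, and let
$\varepsilon>0$. Unless \PHC{}, no polynomial-time algorithm maps the instances of
$Q$ to equivalent instances of size $\Oh(k^{q-\varepsilon})$, of $Q$ or of any
other fixed problem.
\end{lemma}

\section{A Data Reduction Framework via Vertex Weights}

Let $\sigma:=1$ for maximization and $\sigma:=-1$ for minimization. Put
$\lambda:=\sigma(3-1/\alpha)$ if $\alpha>0$, and $\lambda:=1$ if $\alpha=0$. In
every degrading case, $\lambda$ is a positive constant. We work with the following
problem.

\problemdef{Weighted Problem}
{A graph $G$, weights $w\colon V(G)\to\mathbb Z$, an integer $k$ with
$2\le k\le|V(G)|$, and $z\in\mathbb Q$.}
{Does some $k$-set $S$ satisfy $f(S):=\sum_{v\in S}w(v)-\lambda\,m(S)\ge z$?}

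We call $f(S)$ the \emph{score} of $S$, and we call a $k$-set of maximum score
\emph{optimal}. Since $m(S,V(G)\setminus S)=\sum_{v\in S}\deg(v)-2m(S)$, we have
\[
  \val(S)=\alpha\sum_{v\in S}\deg(v)+(1-3\alpha)\,m(S).
\]
Multiplying by $\sigma/\alpha$ if $\alpha>0$, and by $-1$ if $\alpha=0$, gives the
following.

\begin{observation}\label{obs:translate}
An instance $(G,k,t)$ of \probDeg{} is equivalent to the weighted instance
$(G,\sigma\deg_G,k,\sigma t/\alpha)$ if $\alpha>0$, and to $(G,0,k,-t)$ if
$\alpha=0$.
\end{observation}

When we delete a vertex from a weighted instance, all other weights stay as they
are.

\subsection{Basic Exchange Argument}

Throughout, let $L:=\lceil\lambda k\rceil$.

\begin{lemma}\label{lem:exchange}
Let $S$ be a $k$-set, let $v\in S$ and $u\notin S$, and let
$S':=(S\setminus\{v\})\cup\{u\}$.
\begin{enumerate}
\item[(a)] If $w(u)\ge w(v)$ and $u$ has no neighbor in $S\setminus N[v]$, then
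  $f(S')\ge f(S)$.
\item[(b)] If $w(u)\ge w(v)+L$, then $f(S')>f(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A common neighbor of $u$ and $v$ in $S$ loses one edge in the exchange and gains
one. Thus $m(S')-m(S)\le|N(u)\cap(S\setminus N[v])|$. The right-hand side is $0$
in~(a) and is at most $k-1<L/\lambda$ in~(b).
\end{proof}

\subsection{Bounding the Weights}

\begin{rrule}[Truncation Rule]\label{rr:truncate}
Let $\theta$ be the $k$th largest weight, counted with multiplicity. Subtract
$\theta$ from every weight and $k\theta$ from $z$. Then raise each weight below
$-L$ to $-L$, lower each weight above $L$ to $L$, and decrease $z$ by the total
amount by which weights were lowered in this last step.
\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:truncate} is correct.
\end{lemma}

\begin{proof}
The subtraction decreases all scores by $k\theta$. After it, fewer than $k$
weights are positive and at least $k$ are nonnegative. Call a vertex \emph{heavy}
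if its weight is at least $L$ and \emph{light} if its weight is at most $-L$. A
$k$-set that misses a heavy vertex can exchange one of its vertices of nonpositive
weight for it. A $k$-set that contains a light vertex misses a vertex of
nonnegative weight and can exchange the former for the latter. By
Lemma~\ref{lem:exchange}(b), every optimal set therefore contains all heavy
vertices and no light vertex.

Truncating changes neither the signs of the weights nor the sets of heavy and
light vertices, so the same conclusion holds afterwards. For every $k$-set with
all heavy vertices and no light vertex, truncating decreases the score by exactly
the amount by which it decreases $z$.
\end{proof}

\subsection{Reduction to the Unweighted Variant}

\begin{lemma}\label{lem:unweight}
Let $\alpha>0$, let $(H,w,k,z)$ be a weighted instance with $|w(v)|\le R$ for all
$v$ and an integer $R$, and let $D:=|V(H)|+R+L$. In time polynomial in $D$ and the
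input size, one can compute an equivalent instance $(G,k,t)$ of \probDeg{} such
that
\begin{enumerate}
\item $G$ has $\Oh(D^2)$ vertices and edges for maximization, and $\Oh(D^4)$ for
  minimization;
\item if $H$ is $p$-closed with $p\ge2$, then so is $G$; and
\item for maximization, if $H$ is $p$-degenerate with $p\ge1$, then so is $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r:=1$ for maximization and $r:=2D$ for minimization. For each $v\in V(H)$,
add $D+\sigma w(v)-\deg_H(v)$ new cliques of size $r$, and join one vertex of each
of them to $v$. The number of cliques per vertex is between $0$ and $2D$, which
gives~(1). Every cycle of $G$ lies in $H$ or in a new clique. Two non-adjacent
vertices with at least two common neighbors thus lie in $H$, together with all
these neighbors, which gives~(2). For maximization we have only attached leaves,
which gives~(3).

Give $G$ the weights $\sigma\deg_G$. Each old vertex $v$ has degree
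$D+\sigma w(v)\in[D-R,D+R]$. Each new vertex has degree $1\le D-R-L$ for
maximization, and degree at least $2D-1\ge D+R+L$ for minimization. In both cases
every old vertex outweighs every new vertex by at least $L$. There are at least
$k$ old vertices, so by Lemma~\ref{lem:exchange}(b) optimal sets consist of old
vertices. An old vertex $v$ has weight $w(v)+\sigma D$, so the maximum score has
changed by exactly $\sigma Dk$. By Observation~\ref{obs:translate}, we can take
$t:=\alpha(\sigma z+Dk)$.
\end{proof}

\section{Parameterization by $c$-Closure and Degeneracy}

We now prove the theorems of Koana et al.\ in the following combined form.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item \probDeg{} has a kernel of size $k^{\Oh(c)}$ and a kernel of size
  $k^{\Oh(d)}$.
\item Let $\alpha>0$ and $\varepsilon>0$, and let $p\ge3$ be an integer. Unless
  \PHC{}, \probDeg{} has no kernel of size $\Oh(k^{p-2-\varepsilon})$ on
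  $p$-closed graphs, and its maximization variant has no such kernel on
  $p$-degenerate graphs.
\end{enumerate}
\end{theorem}

Part~(2) rules out kernels of size $k^{o(c)}$ and, for maximization, of size
$k^{o(d)}$. For closure, the exponent stated in~\cite{KKNS22} is
$p-3-\varepsilon$.

\subsection{One Kernel for Both Parameters}

A single rule on weighted instances bounds the number of vertices.

\begin{rrule}[Deletion Rule]\label{rr:delete}
Let $s\ge2$ be an integer, let $U$ be a set of at least $ks$ vertices, and let $v$
be a vertex of minimum weight in $U$. If every vertex outside $N[v]$ has fewer
than $s$ neighbors in $U$, then delete $v$.
\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:delete} is correct.
\end{lemma}

\begin{proof}
It suffices to find an optimal set that avoids $v$. Let $S$ be an optimal set with
$v\in S$. Mark every vertex of $S$ and every neighbor of a vertex of
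$S\setminus N[v]$. Within $U$, the vertex $v$ accounts for one mark, and each
other vertex of $S$ accounts for at most $1+(s-1)=s$ marks. Since
$1+(k-1)s<ks\le|U|$, some $u\in U$ is unmarked. We have $w(u)\ge w(v)$ by the
choice of $v$, so $(S\setminus\{v\})\cup\{u\}$ is optimal by
Lemma~\ref{lem:exchange}(a).
\end{proof}

The next lemma is the only step of the kernelization that uses the structure of
the graph.

\begin{lemma}\label{lem:descent}
Let $a\ge1$ and $b\ge2$ be integers. Suppose that
\begin{enumerate}
\item[(i)] $G$ is $K_{a,b}$-free, or
\item[(ii)] $G$ is $c$-closed and $a=b=c+1$.
\end{enumerate}
If $G$ has at least $bk^a$ vertices, then an application of Reduction
Rule~\ref{rr:delete} can be found in polynomial time.
\end{lemma}

\begin{proof}
We try to construct sets $V(G)=U_0\supseteq U_1\supseteq\dots\supseteq U_a$ with
$|U_i|\ge bk^{a-i}$. In round $i=1,\dots,a$, let $v_i$ be a vertex of minimum
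weight in $U_{i-1}$. If the rule applies to $U=U_{i-1}$, $v=v_i$, and
$s=bk^{a-i}$, we are done. Otherwise, some vertex $x_i\notin N[v_i]$ has at least
$bk^{a-i}$ neighbors in $U_{i-1}$, and we set $U_i:=U_{i-1}\cap N(x_i)$.

Suppose that the rule applies in none of the $a$ rounds. For $j<i$, the vertex
$v_i\in U_j$ is adjacent to $x_j$ but not to $x_i$, so $x_1,\dots,x_a$ are
distinct. Each of them is adjacent to all of $U_a$, and $|U_a|\ge b$. This
contradicts~(i).

Under~(ii), any two vertices of $U_c$ have the $c$ common neighbors
$x_1,\dots,x_c$, so $U_c$ is a clique. It contains $v_a$ and $U_a$, and
$v_a\notin U_a$ because $v_a\notin N(x_a)$. Hence all vertices of $U_a$ are common
neighbors of the distinct non-adjacent vertices $v_a$ and $x_a$. As $|U_a|>c$,
this is again a contradiction.
\end{proof}

\begin{proposition}\label{prop:kernel}
On graphs that satisfy (i) or (ii) of Lemma~\ref{lem:descent}, \probDeg{} has a
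kernel of size $\Oh((bk^a)^4)$. For maximization, the kernel has $\Oh((bk^a)^2)$
vertices and edges.
\end{proposition}

\begin{proof}
Pass to the weighted instance of Observation~\ref{obs:translate}. Use
Lemma~\ref{lem:descent} to delete vertices until fewer than $bk^a$ remain. If
$\alpha=0$, then all weights are zero, and the remaining graph with the original
$k$ and $t$ is the kernel. If $\alpha>0$, apply Reduction Rule~\ref{rr:truncate}
once and then Lemma~\ref{lem:unweight} with $R=L$. Here $D<bk^a+2L=\Oh(bk^a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $p\ge1$ be the closure or the degeneracy of $G$, and put $a:=b:=p+1$. Then
(ii) or (i) holds, respectively. Since $k\ge2$, we have $bk^a\le k^{2p+1}$, and
Proposition~\ref{prop:kernel} gives a kernel of size $k^{\Oh(p)}$.
\end{proof}

Proposition~\ref{prop:kernel} also improves the bound $b^{\Oh(a)}k^{\Oh(a^2)}$
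of~\cite{KKNS22} for $K_{a,b}$-free graphs with $a\le b$. For $a=1$, it gives a
kernel of size polynomial in $k$ and the maximum degree.

\subsection{Matching Lower Bounds}

By Lemma~\ref{lem:unweight}, it is enough to compose into the weighted problem. As
in~\cite{KKNS22}, each input instance is attached to its own set of $q$ selector
vertices, and a solution picks an instance by omitting exactly these selectors.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $q:=p-2$. We give a weak $q$-composition from \textsc{Independent Set}. Let
$(G_1,\ell_1),\dots,(G_T,\ell_T)$ be instances of size at most $n$. We may assume
$\ell_i\le|V(G_i)|$, replacing any other instance by the no-instance $(K_2,2)$.

Subdividing an edge twice raises the independence number by exactly
one~\cite{Pol74}, and so does adding an isolated vertex. Subdivide every edge
twice, add isolated vertices, and adjust the numbers $\ell_i$ accordingly. In this
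way we may assume that every $G_i$ is $2$-degenerate and $2$-closed, and that all
instances ask for an independent set of the same size $\ell$, where
$2q+1/\lambda<\ell\le n^{\Oh(1)}$ and $\ell\le|V(G_i)|$.

\paragraph{Construction:}
Take the disjoint union of $G_1,\dots,G_T$ and a set $J$ of
$s:=q\lceil T^{1/q}\rceil$ \emph{selectors}. For the degeneracy bound, leave $J$
independent and set $\eta:=0$. For the closure bound, make $J$ a clique and set
$\eta:=1$. Since $\binom sq\ge(s/q)^q\ge T$, we can choose distinct $q$-element
sets $X_1,\dots,X_T\subseteq J$. Join every vertex of $G_i$ to every vertex of
$X_i$, and call the resulting graph $H$.

Selectors get weight $W:=\lfloor\eta\lambda s\rfloor+1$, and all other vertices
get weight $0$. Any $j$ selectors have score $g(j):=Wj-\eta\lambda\binom j2$. Set
\[
  k:=s-q+\ell\qquad\text{and}\qquad z:=g(s-q).
\]
For $0\le j<s$, the increment $g(j+1)-g(j)=W-\eta\lambda j$ is positive and at
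most $\lambda(s-j)+1$. Thus $g$ is strictly increasing on $\{0,\dots,s\}$, and by
the choice of $\ell$,
\begin{equation}\label{eq:increment}
  g(j+1)-g(j)\le\lambda q+1<\lambda(\ell-q)\qquad\text{for }s-q\le j<s.
\end{equation}

\paragraph{Degeneracy and closure:}
If $\eta=0$, list the vertices of each $G_i$ in a degeneracy order and put $J$
last. Every vertex has at most $q+2=p$ later neighbors, so $H$ is $p$-degenerate.

If $\eta=1$, consider distinct non-adjacent vertices $u$ and $v$. One of them, say
$v$, lies in some $G_i$, so $N(v)\subseteq V(G_i)\cup X_i$. If $u$ also lies in
$G_i$, then $u$ and $v$ have at most one common neighbor in $G_i$. Otherwise, $u$
lies in another $G_j$ or in $J\setminus X_i$ and has no neighbor in $G_i$. Hence
there are at most $q+1<p$ common neighbors, and $H$ is $p$-closed.

\paragraph{Correctness:}
If $I$ is an independent set of size $\ell$ in $G_i$, then $I\cup(J\setminus X_i)$
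is a $k$-set of score $z$.

Conversely, let $S$ be a $k$-set with $f(S)\ge z$. Let $r:=|J\setminus S|$ and
$I:=S\setminus J$, so that $|I|=\ell-q+r$. Let $e$ be the number of edges of
$H[S]$ with an endpoint in $I$. Then
\[
  f(S)=g(s-r)-\lambda e.
\]
If $r>q$, then $f(S)\le g(s-r)<z$. If $r<q$, then every vertex of $I$ has at least
$q-r$ neighbors in $S\cap J$. Summing~\eqref{eq:increment} gives
\[
  \lambda e\ge(q-r)\,\lambda(\ell-q)>g(s-r)-g(s-q),
\]
and again $f(S)<z$. Therefore $r=q$, and $f(S)\ge z$ forces $e=0$. So $I$ is an
independent set of size $\ell$, and $X_i=J\setminus S$ for every $G_i$ that meets
$I$. Since the sets $X_i$ are distinct, $I$ lies in a single $G_i$.

Finally, apply Lemma~\ref{lem:unweight} with $R=W=\Oh(s)$. This takes polynomial
time and keeps $k\le T^{1/q}n^{\Oh(1)}$. The resulting graph is $p$-closed if
$\eta=1$, and it is $p$-degenerate if $\eta=0$ and we maximize. The claim follows
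from Lemma~\ref{lem:composition}.
\end{proof}

\section{Conclusion}

The kernels for closure and degeneracy come from the same two reduction rules, and
the lower bounds come from the same composition. In the kernels, the graph class
matters only for how long the descent of Lemma~\ref{lem:descent} can continue.

We leave two questions open. First, on $d$-degenerate graphs the reduced weighted
instance has fewer than $(d+1)k^{d+1}$ vertices and weights of absolute value
$\Oh(k)$. For fixed $d$, it can be stored in $\Oh(k^{d+1}\log k)$ bits. For
maximization, the best exponent of a compression thus lies between $d-2$ and
$d+1$, unless \PHC{}. What is its exact value? Second, Koana et al.~\cite{KKNS22}
ask whether their kernels extend to the weak closure. Our argument does not settle
this: the descent can be arbitrarily long in threshold graphs, whose weak closure
is one.

\end{document}
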